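\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ce}[1]{\mathrm{#1}}
\newcommand{\rev}{\rightleftarrows}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Chemical oscillations arbitrarily close to equilibrium:\\
no threshold for rhythms, a uniform one for patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a reaction--diffusion system with mass-action kinetics needs a
minimal thermodynamic driving force, determined by its network alone, in order
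to sustain a dissipative structure. For oscillations the answer is no. We
construct one reversible network, with twenty species and molecularity four,
that oscillates on an interval with no-flux boundaries at arbitrarily small
cycle affinities, for suitable rate constants and diffusion coefficients. The
amplitude does not shrink with the affinity, and an open set of solutions
oscillates for all time. More generally, every hyperbolic attracting limit cycle
of a mass-action network, including canard cycles and relaxation oscillations,
can be reproduced in this way. The oscillation operates a pump that adds up a
small affinity across space, and the pump powers the oscillation. For stationary
structures the answer is yes. Below an explicit threshold, which depends only on
the number of species and the molecularity, there is no stationary pattern and
no Hopf or Turing instability, for any rate constants, diffusion coefficients
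and domain. The oscillations therefore exist where the thermodynamic branch is
unique and linearly stable.
\end{abstract}

\noindent\textbf{Keywords:} dissipative structures, chemical reaction networks,
reaction--diffusion systems, detailed balance, canard explosion.

\smallskip
\noindent\textbf{MSC 2020:} 35K57 (primary); 35B10, 35B36, 80A30, 92C42
(secondary).

\section{Introduction}

\paragraph{Dissipative structures.}
A reacting mixture cannot oscillate or form patterns without a supply of free
energy. Under detailed balance the relative entropy is a Lyapunov function,
with or without diffusion \cite{HJ,DFT}. Glansdorff and Prigogine \cite{GP}
went further: organised behaviour begins at a finite distance from equilibrium,
where the branch of steady states that continues the equilibrium loses its
stability. The Hopf and Turing bifurcations of the Brusselator are the standard
examples \cite{PL,NP}. The stability argument behind this principle is local,
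and it keeps the kinetic coefficients fixed. It does not say whether the finite
distance is imposed by thermodynamics, or whether better catalysts could reduce
it at will.

\paragraph{Canards and driving.}
Beldiman and Halanay \cite{BH} classified the minimal planar mass-action
networks with a canard point, and decided the criticality of the explosion for
all rate constants at once. They observe that an explosion requires driving.
They also show that it survives the addition of slow reverse reactions, which
corresponds to large affinities. Between these two statements lies a question
of the same structural kind as theirs: \emph{is there a driving force,
depending only on the network, below which no choice of kinetics produces a
dissipative structure?}

\paragraph{Thermodynamic bounds.}
Yu \cite{Yu} proved that robustly permanent complex-balanced systems remain
globally stable under small changes of the rate constants. The size of the
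change depends on the rate constants and on the stoichiometric class. Proofs of
global convergence at zero driving, for stirred systems, have been put forward
in \cite{Cr,OA}. Liang, De Los Rios and Busiello \cite{LDB} bound stationary
concentrations by cycle affinities, independently of the kinetics, and leave
sustained oscillations outside their framework. Thermodynamically consistent
oscillators have been analysed one at a time, through their Hopf bifurcations;
see \cite{Rem} for a recent example.

\paragraph{Setting.}
A reversible network has $n$ species and reactions $a_r\rev b_r$, with
$a_r,b_r\in\mathbb Z^n_{\ge0}$. Its molecularity is the largest of the numbers
$|a_r|_1$ and $|b_r|_1$. Put $\Gamma_r=b_r-a_r$, and let $S$ be the span of the
$\Gamma_r$. The one-way rates are $J_r^+=k_r^+x^{a_r}$ and
$J_r^-=k_r^-x^{b_r}$, and the net rate is $J_r=J_r^+-J_r^-$. We study
\begin{equation}\label{eq:rd}
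 \partial_tx_i=D_i\Delta x_i+f_i(x),\qquad f=\sum_rJ_r\Gamma_r,\qquad D_i>0,
\end{equation}
with Neumann boundary conditions. All coefficients are constant in space and
time, and buffered species are absorbed into the rate constants. The distance
from equilibrium is measured by the \emph{drive}, the largest affinity per step
of a stoichiometric cycle (Definition~\ref{def:drive}).

\paragraph{Main results.}
The central result is that \emph{oscillations have no threshold}
(Theorem~\ref{thm:main}). Take any mass-action system with a hyperbolic
attracting limit cycle. We add eighteen species and obtain a fixed reversible
network. For every $A>0$, this network has rate constants of drive at most $A$,
and diffusion coefficients, for which \eqref{eq:rd} on $(0,1)$ has a periodic
solution that follows the given cycle as closely as we please. All nearby
solutions keep oscillating. A single reaction violates detailed balance, by the
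factor $e^A$.

The second result is that \emph{stationary structures have a uniform threshold}
(Theorem~\ref{thm:threshold}). If the molecularity is at most $d$ and the drive
is at most $(2d)^{-4^{n+2}}$, then every positive stationary solution is
homogeneous, unique in its class, and linearly stable. So the classical
principle holds, uniformly in the kinetics, for stationary patterns and for
instabilities of homogeneous states, including the singular Hopf bifurcations
of \cite{BH}. In this uniform sense it fails for time-dependent structures.

\paragraph{What is new.}
To our knowledge, no fixed mass-action network was known to sustain
oscillations at arbitrarily small drive, and no threshold for stationary
patterns was known that is uniform in the kinetics, the diffusion and the
domain. The two results together show that a stability analysis of steady
states cannot locate the onset of self-organisation. In the first result the
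rate constants and the diffusion coefficients depend on $A$, and some of their
ratios become very large as $A\to0$.

\paragraph{Relation to earlier methods.}
Adding small voltages by switching capacitors is the principle of the charge
pump \cite{Di}, and transport by externally modulated rates is studied under
the name of stochastic pumping \cite{RHJ}. In our network the modulation is
autonomous and is paid for by the pump itself. One component regulates a
concentration in the manner of absolute concentration robustness \cite{SF}. The
threshold theorem uses the maximum principle for convex sets \cite{We}, with
supporting directions adapted to a hyperplane arrangement, in the spirit of
\cite{Cr,OA}. Its spectral part is related to the bounds for weighted
projections in \cite{BV}.

\paragraph{Organisation.}
Section~\ref{sec:drive} defines the drive and collects preliminaries.
Section~\ref{sec:net} states the main theorem and builds the network.
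Section~\ref{sec:ctrl} follows the controller through one period, and
Section~\ref{sec:pump} analyses the pump and completes the proof.
Section~\ref{sec:thr} proves the threshold theorem. Section~\ref{sec:disc}
returns to canards and lists open questions.

\section{The drive and the choice of units}\label{sec:drive}

\begin{definition}\label{def:drive}
The \emph{drive} of a reversible mass-action system is
\[
 \mathcal A=\min_{\mu\in\R^n}\ \max_r\ \bigl|\log(k_r^+/k_r^-)-\ip{\Gamma_r}{\mu}\bigr|.
\]
\end{definition}

Thus $\mathcal A\le A$ iff there is a positive state at which
$|\log(J_r^+/J_r^-)|\le A$ for all $r$, and $\mathcal A=0$ is detailed balance.
By linear programming duality, $\mathcal A$ is the maximum of
$\sum_rz_r\log(k_r^+/k_r^-)$ over all $z$ with $\sum_rz_r\Gamma_r=0$ and
$|z|_1\le1$. This is the affinity per step of a cycle, in units of $RT$.

We may measure each species in its own unit, $x_i=\nu_ic_i$. Then
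\eqref{eq:rd} becomes
\begin{equation}\label{eq:units}
 \nu_i(\partial_tc_i-D_i\Delta c_i)=\sum_r\Gamma_{ri}J_r ,
\end{equation}
where each $J_r^\pm$ is a positive multiple of the corresponding monomial in
$c$. Conversely, every system of this form is a mass-action system, and its
drive does not depend on the $\nu_i$.

Until Section~\ref{sec:thr} the space variable is $\xi\in(0,1)$, and
$\|\cdot\|$ is the $L^2$ norm. We use the standard theory of semilinear
parabolic systems in the space of continuous functions \cite{He}: solutions are
classical for $t>0$, depend continuously on their data, stay nonnegative, and
exist as long as they are bounded. The Neumann semigroup $e^{t\Delta}$ is a
contraction in $L^\infty$. Its norm from $L^2$ to $L^\infty$ is at most
$C(1+t^{-1/4})$, and at most $2$ for $t\ge1$.

A term $\pm kc^a$ in the equation of a species I is produced by the reaction
$a\to a\pm\ce I$, provided that $a$ contains I when the sign is negative
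\cite{HT}. We use this to build a Turing pattern that will mark position.

\begin{lemma}[A ruler]\label{lem:ruler}
There is a cubic mass-action reaction--diffusion system on two species
$\ce L,\ce M$ with a positive, linearly stable stationary solution $(L^*,M^*)$
and the following property. Some affine function $\ell(\xi)$ of $L^*(\xi)$
satisfies $|\ell|\le3$, takes every value in $[-1,2]$, and has $\ell'\ne0$
wherever $\ell\in[-1,2]$.
\end{lemma}

\begin{proof}
Consider
\[
 l_t=\pi^{-2}l_{\xi\xi}+\mu l-7m-l^3,\qquad m_t=4\pi^{-2}m_{\xi\xi}+l-3m .
\]
For $\mu=2$, the linearisation at zero acts on the mode $\cos j\pi\xi$ by a
matrix with trace $-1-5j^2$ and determinant $(j^2-1)(4j^2-1)$. So its spectrum
is stable, apart from a simple zero eigenvalue at $j=1$, with right and left
eigenvectors $(7,1)$ and $(1,-1)$. On the centre manifold the amplitude $a$ of
$l$ satisfies $\dot a=\frac76\bigl((\mu-2)a-\frac34a^3\bigr)$ up to terms of
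higher order. Hence for $\mu$ slightly above $2$ there is a linearly stable
equilibrium with $l/a$ arbitrarily $C^1$-close to $\cos\pi\xi$.

Fix such a $\mu$. Replace $-7m$ by $-7m(1+l/c_0)$, and put $L=l+c_0$,
$M=m+c_0$. For large $c_0$ the equilibrium persists, remains stable, and is
positive. In the new variables each negative term contains the species of its
equation. Take $\ell=5l/(2a)$.
\end{proof}

\section{The oscillating network}\label{sec:net}

Let $\mathcal H$ be a mass-action system of ordinary differential equations,
not necessarily reversible, with $n_0$ species and molecularity $d_0$. Suppose
that it has a nonconstant positive periodic solution $\varphi$ whose nontrivial
Floquet multipliers lie inside the unit circle. Fix a species X that is not
constant along $\varphi$, and choose the origin of time so that
$\dot\varphi_{\ce X}(0)>0$.

\begin{theorem}[Oscillations without a threshold]\label{thm:main}
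There are a reversible network $\mathcal G$, with $n_0+18$ species and
molecularity at most $\max(4,d_0+1)$, and a multiple $T$ of the period of
$\varphi$, with the following property. For all $A>0$ and $\eta>0$ one can
choose rate constants of drive at most $A$, positive diffusion coefficients,
and units of concentration such that:
\begin{enumerate}[label=(\alph*),nosep]
\item System \eqref{eq:rd} on $(0,1)$ has a positive periodic solution with a
period $T'$, where $|T'-T|<\eta$. For $0\le t\le T'$ and all $\xi$, the species
of $\mathcal H$ are within $\eta$ of $\varphi(t)$, and the species $\ce L$ is
within $\eta$ of $L^*(\xi)$.
\item Every solution that starts sufficiently close to it, in the supremum
norm, is global and bounded. It satisfies the estimates of (a) on each of
infinitely many consecutive time intervals, with time measured from the start
of the interval.
\end{enumerate}
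The network $\mathcal G$ depends only on the reactions of $\mathcal H$ and on
the choice of $\ce X$.
\end{theorem}

The Brusselator has such a solution $\varphi$ just beyond its supercritical
Hopf bifurcation \cite{NP}. It gives a network with twenty species and
molecularity four.

\paragraph{The mechanism.}
A nearly immobile species Z stores matter at each position, and a very mobile
species P carries it. The cycle $\varphi$ serves as a clock $s(t)$ that sweeps
the interval $[0,1]$. One catalyst equilibrates P with Z where $\ell(\xi)=s$. A
second does so where $\ell(\xi)=s+1/N$, with the bias $e^A$. The concentration
of Z therefore grows by the factor $e^A$ from each of $N$ stages to the next.
At $s=0$ the carrier is connected to a reservoir, and at $s=1$ to a battery Q,
which is charged to the potential $NA$. For large $N$ the battery can run the
clock, the ruler and the catalysts almost irreversibly. The difficulty is that
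a finite potential cannot switch a catalyst off completely. We must show that
the pump gains more than it loses through the resulting leaks.

\paragraph{Parameters.}
We may assume $A\le1$. For an integer $N\ge2$ put
\begin{equation}\label{eq:par}
 h=1/N,\quad \lambda=NA,\quad \Lambda=e^{3\lambda},\quad \beta=\Lambda^{-12},\quad
 \gamma=\beta^{5/2},\quad \sigma=e^{-128\lambda}\le\beta^3 .
\end{equation}
The parameters are chosen in this order: $N$ large; $\tau$ and $\eps$ small;
$\nu_Z$ large; $\nu_Q$ large; $\delta$ small. Constants $C$, $c$ and those in
$O(\cdot)$ are independent of all of them. Constants $C_N$ may depend on $A$
and $N$, but not on the later parameters. For large $N$, any fixed positive
power of $\Lambda$ exceeds $CN$ and $C\lambda^2$.

\paragraph{The controller.}
Let $s(t)$ be the increasing affine function of $\varphi_{\ce X}(t)$ with range
$[0,1]$, and put
\[
 m_1=\ell-s,\qquad m_2=\ell-s-h,\qquad m_3=s,\qquad m_4=s-1 .
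\]
These are affine functions of $L^*$ and $\varphi_{\ce X}$. Let $\tilde m_j$ be
the same affine functions of the actual concentrations of L and X.

The \emph{core} consists of $\mathcal H$ and the ruler. The \emph{controller}
consists of the core and four \emph{gates} $\ce U_j$ with kinetics
$\beta^2-(\beta^2+\tilde m_j^2)u_j$. We realise these kinetics by $0\to\ce U_j$
and the reactions $a+\ce U_j\to a+2\ce U_j$ and $a+\ce U_j\to a$, for all
complexes $a$ of at most two molecules of L and X. The two rate constants for
each $a$ are positive and bounded, and their difference is the required
coefficient. So the reactions do not depend on the parameters.

\paragraph{The full network.}
Add the species Z, P, Q, a ladder $\ce V_1,\dots,\ce V_8$, and a fuel G. The
reactions of $\mathcal G$ are listed in Table~\ref{tab:net}, in the form
\eqref{eq:units}. The units are $\nu_Z$, $\eps$ and $\nu_Q$ for Z, P and Q,
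$\delta^j$ for $\ce V_j$, $\delta^9$ for G, $\delta^{10}$ for the core, and
$\tau\delta^{10}$ for the gates. The diffusion coefficients are $\eps/\nu_Z$
for Z, $1/\eps$ for P, those of Lemma~\ref{lem:ruler} for L and M, and $1$ for
all other species.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
& reaction & net rate\\
\midrule
pump & $2\ce U_1+\ce P\rev2\ce U_1+\ce Z$ & $u_1^2(p-z)$\\
& $2\ce U_2+\ce P\rev2\ce U_2+\ce Z$ & $u_2^2(e^Ap-z)$\\
& $2\ce U_3+\ce P\rev2\ce U_3$ & $\beta u_3^2(p-1)$\\
& $2\ce U_4+\ce P\rev2\ce U_4+\ce Q$ & $\beta u_4^2(p-q)$\\
& $\ce P\rev0$ & $\gamma(p-1)$\\
ladder & $2\ce V_{j-1}\rev\ce V_j$, $\ 1\le j\le8$ & $\delta^j(v_{j-1}^2-v_j)$\\
regulator & $\ce V_8\rev\ce G$ & $\delta^9(v_8-\sigma g)$\\
& $\ce V_8+\ce G\rev0$ & $\delta^9(v_8g-\sigma^3)$\\
controller & $\ce G+a\rev b$ & $\delta^{10}k\,(gc^a-\sigma c^b)$\\
\bottomrule
\end{tabular}
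\caption{The network $\mathcal G$. Here $\ce V_0=\ce Q$ and
$v_0=e^{-\lambda}q$. The last row stands for one reaction for each controller
reaction $a\to b$ with rate constant $k$, and $c^a$, $c^b$ are monomials in the
controller species.}
\label{tab:net}
\end{table}

Consider the state at which $z$, $p$, $q$ and all controller species equal $1$,
$v_j=e^{-2^j\lambda}$, and $g=\sigma$. There $v_8=\sigma^2$, and every net rate
vanishes except the second, for which $J^+/J^-=e^A$. Hence \emph{the drive is
at most $A$}.

Put $\kappa_1=u_1^2$, $\kappa_2=u_2^2$, $\kappa_3=\beta u_3^2$ and
$\kappa_4=\beta u_4^2$. From now on the vector $c(\xi,t)$ denotes the core
species, with kinetics $F$ and diffusion matrix $D$. As long as $v_0,\dots,v_8$,
$g$ and the controller species are bounded by a fixed constant, the equations
read
\begin{align}
 \nu_Zz_t-\eps z_{\xi\xi}&=\kappa_1(p-z)+\kappa_2(e^Ap-z),\label{eq:z}\\
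 \eps p_t-p_{\xi\xi}&=\kappa_1(z-p)+\kappa_2(z-e^Ap)+(\kappa_3+\gamma)(1-p)+\kappa_4(q-p),\label{eq:p}\\
 \nu_Q(q_t-q_{\xi\xi})&=\kappa_4(p-q)+O(\delta),\label{eq:q}\\
 \partial_tv_j-\partial_\xi^2v_j&=v_{j-1}^2-v_j+O(\delta),\label{eq:v}\\
 g_t-g_{\xi\xi}&=v_8(1-g)-\sigma g+\sigma^3+O(\delta),\label{eq:g}\\
 c_t-Dc_{\xi\xi}&=gF(c)+O(\sigma),\label{eq:c}\\
 \tau(\partial_tu_j-\partial_\xi^2u_j)&=g\bigl(\beta^2-(\beta^2+\tilde m_j^2)u_j\bigr)+O(\sigma).\label{eq:u}
\end{align}

\section{One period of the controller}\label{sec:ctrl}

The unperturbed core has the periodic solution $c^*=(\varphi,L^*,M^*)$. Let
$\Sigma$ be the hyperplane of core states in which the spatial mean of X equals
$\varphi_{\ce X}(0)$.

\begin{lemma}\label{lem:core}
There is a multiple $T\ge2$ of the period of $\varphi$ such that the following
holds for all small $\rho>0$. Let $c_t-Dc_{\xi\xi}=F(c)+e(\xi,t)$ with
$|e|\le\rho^{5/4}$. Let $c(0)\in\Sigma$ and $\|c(0)-c^*(0)\|_\infty\le\rho$.
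Then $\|c(t)-c^*(t)\|_\infty\le C\rho$ for $t\le T+1$. The solution crosses
$\Sigma$ transversally at a unique time $T'$ near $T$, and
\[
 |T'-T|\le C\rho,\qquad \|c(T')-c^*(0)\|_\infty<\rho .
\]
\end{lemma}

\begin{proof}
The species of $\mathcal H$ have equal diffusion coefficients. On the mode
$\cos j\pi\xi$ their Floquet multipliers are therefore those of $\varphi$ times
$e^{-\pi^2j^2T_0}$, where $T_0$ is the period. The ruler is linearly stable. So
the compact monodromy operator of $c^*$ has the simple eigenvalue $1$, and the
rest of its spectrum lies inside the unit circle. Choose $T$ so that the
derivative of the unforced return map to $\Sigma$, with return time near $T$,
has norm at most $1/4$ at $c^*(0)$. This proves the assertions for $e=0$, with
final distance at most $\rho/2$.

By Gronwall's inequality, the forcing changes the solution by $O(\rho^{5/4})$
on $[0,T+1]$. Diffusion does not affect the mean of X, so the time derivative
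of this mean is bounded below by a positive constant near $t=T$. Hence the
return time also changes by $O(\rho^{5/4})$. The unforced solution is Lipschitz
in $t$ near $T$, so the same holds for the return point.
\end{proof}

The first estimate of the lemma also holds on any initial subinterval on which
the bound on $e$ is known.

We next describe the intended regime. The ideal gate profiles are
\[
 w_j(\xi,t)=\frac{\beta^2}{\beta^2+m_j^2}.
\]
The ideal pump concentrations are $\omega_Z=e^{\lambda\ell(\xi)}$,
$\omega_P=e^{\lambda s(t)}$ and $\omega_Q=e^\lambda$. Write
$z=\omega_Z(1+\hat z)$, $p=\omega_P(1+\hat p)$ and $q=\omega_Q(1+\hat q)$, and
define
\begin{equation}\label{eq:E}
 E=\frac12\int_0^1\bigl(\nu_Z\omega_Z\hat z^2+\eps\omega_P\hat p^2+\nu_Q\omega_Q\hat q^2\bigr)\,d\xi,
 \qquad E_1=\frac{\nu_Q\omega_Q}{200}.
\end{equation}
Put $\alpha_0=2$ and $\alpha_j=2\alpha_{j-1}^2$. Let $\mathcal K$ be the set of
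continuous states with $c\in\Sigma$ that satisfy
\begin{equation}\label{eq:K}
\begin{gathered}
 \|c-c^*(0)\|_\infty\le\beta^2,\qquad
 \tfrac12w_j(\cdot,0)\le u_j\le2w_j(\cdot,0),\qquad |g-1|\le4\alpha_8\sigma,\\
 \alpha_j^{-1}\le v_j\le\alpha_j\ \ (1\le j\le8),\qquad |\hat q|\le\tfrac14,\qquad z,p\ge0,
\end{gathered}
\end{equation}
together with $E\le E_1$. Here $\omega_P$ is evaluated at $t=0$. The set
$\mathcal K$ is nonempty, closed and convex.

\begin{lemma}\label{lem:period}
A solution that starts in $\mathcal K$ exists on $[0,T+1]$. On this interval
\[
 \|c-c^*\|_\infty\le C\beta^2,\qquad \tfrac12w_j\le u_j\le2w_j,\qquad |\hat q|<\tfrac12 .
\]
It returns to $\Sigma$ at a time $T'$ with $|T'-T|\le C\beta^2$. At that time
all inequalities in \eqref{eq:K} hold strictly.
\end{lemma}

\begin{proof}
Fix a constant $C_1>2+\alpha_8+\sup|c^*|$. Let $[0,t_1)\subset[0,T+1)$ be the
maximal interval on which the solution exists, $|\hat q|<\frac12$, and the
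ladder, fuel and controller variables are below $C_1$. On this interval
\eqref{eq:z}--\eqref{eq:u} apply. We improve the bounds in turn.

\emph{Ladder.} We have $v_0=1+\hat q\in[\alpha_0^{-1},\alpha_0]$. If
$v_{j-1}\in[\alpha_{j-1}^{-1},\alpha_{j-1}]$, then
$v_{j-1}^2\in[2/\alpha_j,\alpha_j/2]$. By \eqref{eq:v} and the maximum
principle, $\alpha_j^{-1}<v_j<\alpha_j$ for $t>0$.

\emph{Fuel.} Since $v_8\ge1/\alpha_8$, at $g=1\pm4\alpha_8\sigma$ the term
$v_8(1-g)$ in \eqref{eq:g} has modulus at least $4\sigma$. It dominates the
other terms, so $|g-1|<4\alpha_8\sigma$ for $t>0$.

\emph{Core.} By the previous step, \eqref{eq:c} is the core system with a
forcing of size $O(\sigma)=O(\beta^3)$. Lemma~\ref{lem:core} applies with
$\rho=\beta^2$.

\emph{Gates.} Now $|\tilde m_j-m_j|\le C\beta^2$, so
$\beta^2+\tilde m_j^2=(\beta^2+m_j^2)(1+O(\beta))$. Regard the $O(\sigma)$ term
of \eqref{eq:u} as a given forcing. At $u_j=\theta w_j$, with $0\le\theta\le2$,
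the right side of \eqref{eq:u} equals $\beta^2(1-\theta+O(\beta))$. Take
\[
 \theta_+(t)=2-\frac{t}{2T+2}\ge\frac32,\qquad
 \theta_-(t)=\frac12+\frac{t}{4T+4}\le\frac34 .
\]
At $\theta_\pm w_j$ the left side of \eqref{eq:u} has modulus at most
$C_N\tau$, and these functions satisfy the Neumann condition. For small $\tau$
they are thus a supersolution and a subsolution, and
$\theta_-w_j\le u_j\le\theta_+w_j$.

\emph{Battery.} Multiply \eqref{eq:z} by $z$ and \eqref{eq:p} by $p$, integrate,
and apply Gronwall's inequality. Since $E(0)\le E_1$, we get
$\|z\|^2+\|p\|^2\le C'\nu_Q$, with $C'$ independent of $\nu_Q$ and $\delta$. So
the right side of \eqref{eq:q}, divided by $\nu_Q\omega_Q$, tends to zero in
$L^2$ as $\nu_Q\to\infty$, uniformly in $t$. By Duhamel's formula,
\begin{equation}\label{eq:duh}
 \|\hat q(t)-e^{t\Delta}\hat q(0)\|_\infty\le1/100
\end{equation}
for large $\nu_Q$. In particular $|\hat q|\le\frac14+\frac1{100}$.

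The functions $z$ and $p$ solve a linear system with bounded coefficients, so
they do not blow up. Hence $t_1=T+1$, and Lemma~\ref{lem:core} provides $T'$
and the strict inequality for $c$. We have
$w_j(\cdot,T')=w_j(\cdot,0)(1+O(\beta))$, while $\theta_\pm(T')$ are bounded
away from $2$ and $\frac12$. This gives the strict inequalities for $u_j$. Next,
$E(0)\le E_1$ implies $\|\hat q(0)\|\le\frac1{10}$, so \eqref{eq:duh} yields
$|\hat q(T')|\le\frac15+\frac1{100}$. Finally, $p>0$ for $t>0$ because of the
source $\gamma$, and then $z>0$ because $\kappa_1>0$.
\end{proof}

\section{The pump}\label{sec:pump}

It remains to control $E$. Fix a solution that starts in $\mathcal K$. In this
section we replace $s(t)$ by $s(tT/T')$ in the definitions of $m_j$, $w_j$ and
$\omega_P$. Then $\omega_P(T')=\omega_P(0)$. The replacement changes $m_j$ by
$O(\beta^2)$, so
\begin{equation}\label{eq:gate}
 \tfrac13w_j\le u_j\le3w_j\qquad\text{on }[0,T'].
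\end{equation}
Let $y_1=y_2=\hat z$, $y_3=0$ and $y_4=\hat q$, and define the dissipation
\[
 R=\sum_{j=1}^4\int_0^1\kappa_j(\hat p-y_j)^2\,d\xi
   +\gamma\|\hat p\|^2+\|\hat p_\xi\|^2+\nu_Q\|\hat q_\xi\|^2 .
\]
Since $\kappa_1\ge c\beta^4$ everywhere, we have
\begin{equation}\label{eq:coer}
 \|\hat z\|^2+\|\hat p\|^2\le C_NR .
\end{equation}

\begin{lemma}[Losses]\label{lem:loss}
On $(0,T')$ we have $\dot E\le-R/(4\Lambda)+\gamma\Lambda$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:E} gives
\[
 \dot E=\int\bigl(\nu_Z\hat zz_t+\eps\hat pp_t+\nu_Q\hat qq_t\bigr)
        -\eps\dot\omega_P\int\bigl(\hat p+\tfrac12\hat p^2\bigr).
\]
The net rate of the $j$th gated reaction is
$\kappa_j\bigl(\omega(1+\hat p)-\omega'(1+y_j)\bigr)$, where $(\omega,\omega')$
equals
\[
 (\omega_P,\omega_Z),\quad (e^A\omega_P,\omega_Z),\quad (\omega_P,1),\quad (\omega_P,\omega_Q)
\]
for $j=1,2,3,4$. All these weights lie in $[\Lambda^{-1},\Lambda]$. Because
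$A=\lambda h$, we have $|\log(\omega/\omega')|=\lambda|m_j|$ in each case. The
reaction contributes to the integrand of $\dot E$ the amount
\[
 -\kappa_j\omega'(\hat p-y_j)^2-\kappa_j(\omega-\omega')(1+\hat p)(\hat p-y_j)
 \le-\frac{\kappa_j(\hat p-y_j)^2}{2\Lambda}+\Lambda^3\lambda^2\kappa_jm_j^2(1+\hat p)^2 .
\]

We claim that $\int\kappa_jm_j^2\,d\xi\le C\beta^3$ at all times. For $j=3,4$
this follows from $w_j^2m_j^2\le\beta^2$ and the factor $\beta$ in $\kappa_j$.
For $j=1,2$ we have $\kappa_jm_j^2\le9\beta^4/(\beta^2+m_j^2)$. Where
$\ell\in[-1,2]$, we integrate with respect to $\ell$, by Lemma~\ref{lem:ruler},
and obtain $C\beta^3$. Elsewhere $|m_j|\ge\frac12$. This proves the claim.
Moreover $\|\hat p\|_\infty^2\le2\|\hat p\|^2+2\|\hat p_\xi\|^2\le2R/\gamma$.
So the positive terms of the four gated reactions sum to at most
$\Lambda^4\beta^3(1+R/\gamma)$.

The reaction $\ce P\rev0$ contributes
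$\gamma(1-\omega_P-\omega_P\hat p)\hat p\le-\frac12\gamma\hat p^2+\frac12\gamma\Lambda$.
The diffusion of P and Q contributes
$-\omega_P\|\hat p_\xi\|^2-\nu_Q\omega_Q\|\hat q_\xi\|^2$. The diffusion of Z
contributes
\[
 -\eps\int\hat z_\xi\bigl(\omega_Z\hat z_\xi+\omega_Z'(1+\hat z)\bigr)\le\eps C_N(1+\|\hat z\|^2).
\]
By \eqref{eq:coer}, this term and the one with $\dot\omega_P$ are at most
$\eps C_N(1+R)$. The ladder contributes $O(\delta)$. Altogether,
\[
 \dot E\le-\frac R{2\Lambda}+\Lambda^4\beta^3\Bigl(1+\frac R\gamma\Bigr)
   +\frac{\gamma\Lambda}2+\eps C_N(1+R)+C\delta .
\]
By \eqref{eq:par}, $\Lambda^4\beta^3/\gamma=\Lambda^{-2}$. The lemma follows
for small $\eps$ and $\delta$.
\end{proof}

The next lemma says that a pump that dissipates little has charged its battery.

\begin{lemma}[Gain]\label{lem:gain}
If $\int_0^{T'}R\,dt\le\Lambda^{-27}$, then
$\bigl|\int_0^1\hat q\,d\xi\bigr|\le\Lambda^{-1}$ throughout $[0,T']$.
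\end{lemma}

\begin{proof}
The functions $s$ and $\ell$ are Lipschitz and take all values in $[0,1]$. So
for $0\le i\le N$ there is a time interval $I_i\subset[0,T']$, of length at
least $c\beta$, on which $|s-ih|\le\beta$. There is also a smooth function
$\chi_i$, compactly supported in $(0,1)\cap\{|\ell-ih|\le\beta\}$, with
$0\le\chi_i\le C/\beta$ and $\int\chi_i=1$. Put
\[
 P_i=\frac1{|I_i|}\int_{I_i}\int_0^1\hat p\,d\xi\,dt,\qquad
 Z_i(t)=\int_0^1\chi_i\hat z\,d\xi,\qquad Q(t)=\int_0^1\hat q\,d\xi .
\]
Test \eqref{eq:z} against $\chi_i/\omega_Z$, integrating by parts twice, and
integrate \eqref{eq:q} over $\xi$. With \eqref{eq:coer} this gives
\[
 \nu_Z|\dot Z_i|+\nu_Q|\dot Q|\le C_N(1+R^{1/2}).
\]
For large $\nu_Z$ and $\nu_Q$, the functions $Z_i$ and $Q$ therefore vary by at
most $\beta$ on $[0,T']$.

By \eqref{eq:gate}, $\kappa_1\ge c$ on $I_i\times\operatorname{supp}\chi_i$.
Hence, by the Cauchy--Schwarz inequality,
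\[
 \Bigl|\frac1{|I_i|}\int_{I_i}\int_0^1\chi_i(\hat p-\hat z)\Bigr|
 \le\frac C\beta\Bigl(\int_0^{T'}R\,dt\Bigr)^{1/2}\le C\Lambda^{-3/2}.
\]
Replacing $\int\chi_i\hat p$ by $\int\hat p$ costs at most $\|\hat p_\xi\|$,
whose average over $I_i$ obeys the same bound. Thus
$|P_i-Z_i(0)|\le C\Lambda^{-3/2}$.

In the same way, $\kappa_2\ge c$ on $I_i\times\operatorname{supp}\chi_{i+1}$
gives $|P_i-Z_{i+1}(0)|\le C\Lambda^{-3/2}$ for $i<N$. Also
$\kappa_3\ge c\beta$ on $I_0\times(0,1)$ and $\kappa_4\ge c\beta$ on
$I_N\times(0,1)$. These give $|P_0|\le C\Lambda^{-3/2}$ and
$|P_N-Q(t)|\le C\Lambda^{-3/2}$. Summing along the chain,
$|Q(t)|\le C(2N+2)\Lambda^{-3/2}\le\Lambda^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $E(T')<E_1$. If $\int_0^{T'}R\,dt>4T'\gamma\Lambda^2$, then
$E(T')<E(0)\le E_1$ by Lemma~\ref{lem:loss}. Otherwise
$\int_0^{T'}R\,dt\le4T'\Lambda^{-28}\le\Lambda^{-27}$, so Lemma~\ref{lem:gain}
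applies, and $R(t_*)\le1$ at some $t_*\in[0,T']$. By \eqref{eq:coer} and
Poincar\'e's inequality for $\hat q$,
\[
 E(t_*)\le C_N\nu_Z+\tfrac12\nu_Q\omega_Q\Lambda^{-2}.
\]
By Lemma~\ref{lem:loss}, $E(T')\le E(t_*)+T'\gamma\Lambda$. This is less than
$E_1$ for large $\nu_Q$.

Together with Lemma~\ref{lem:period}, this shows that the return map $\Pi$
sends $\mathcal K$ into its interior relative to the section. The map is
continuous, because the crossing is transversal. Its image is relatively
compact. Indeed, all components other than $z$ and $p$ are uniformly bounded on
$[0,T+1]$. The pair $(z,p)$ solves a linear parabolic system with bounded
coefficients and sources, and with data bounded in $L^2$, so it is uniformly
bounded for $t\ge\frac12$. Parabolic smoothing then bounds all components at
time $T'$ in a H\"older norm.

By Schauder's theorem, $\Pi$ has a fixed point. It gives a positive periodic
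solution, and Lemma~\ref{lem:period} gives the estimates in (a) once
$C\beta^2<\eta$. The fixed point lies in the relative interior of $\mathcal K$.
So every solution that starts close to it meets the section in $\mathcal K$ at
a time near $T'$. From then on it returns to the relatively compact set
$\Pi(\mathcal K)$ again and again, and Lemma~\ref{lem:period} applies between
returns. This proves (b).
\end{proof}

\section{Stationary structures have a threshold}\label{sec:thr}

In this section the network is an arbitrary reversible one, with $n$ species
and molecularity at most $d$. We write $|\cdot|$ for the maximum norm on
vectors, and apply products, quotients and logarithms componentwise. Put
\[
 M=(2d)^{2^{n+2}},\qquad K=M^{2^n},\qquad A_0=K^{-4}=(2d)^{-4^{n+2}}.
\]

\begin{theorem}[Uniform threshold]\label{thm:threshold}
Suppose that the drive is at most $A_0$.
\begin{enumerate}[label=(\alph*),nosep]
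\item On every bounded connected smooth domain, and for all $D_i>0$, every
positive stationary solution of \eqref{eq:rd} is constant.
\item Each translate of $S$ contains at most one positive zero of $f$.
\item At such a zero, the restriction of $f'$ to $S$ has all its eigenvalues in
the open left half-plane. So does $f'-\Theta$, for every positive diagonal
matrix $\Theta$.
\end{enumerate}
\end{theorem}

The proof needs supporting directions that approximate the chemical potential,
but are orthogonal to every reaction that is nearly balanced. The approximation
must not depend on the sizes of the concentrations.

\begin{lemma}[Rounding]\label{lem:round}
Let $c\in\R^n_{>0}$ and $0<A\le K^{-3}$. Let $Y\subset\R^n_{>0}$ be a nonempty
compact set in a translate of $S$. Then there are $x\in Y$ and $w\in\R^n$ such
that $\ip w\cdot$ attains its maximum over $Y$ at $x$, and:
\begin{enumerate}[label=(\roman*),nosep]
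\item if $\ip{\Gamma_r}w\ne0$, then $\ip{\Gamma_r}{\log(x/c)}$ has the same
sign and modulus greater than $A$;
\item if $w\perp S$, then $|\log(x'/c)-w|\le KA$ for all $x'\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{chart} consists of an ordering of the species, which we use to number
them, a set $I\subset\{1,\dots,n\}$, and an integer vector $h^j$ for each
$j\in I$. The last nonzero entry of $h^j$ must be the $j$th, and
$|h^j|\le H_j:=\frac12(2d)^{2^{n-j}}$. Thus $H_n=d$ and $H_{j-1}=2H_j^2$. For a
chart put
\[
 t_j=\sum_{i\in I,\ i\le j}2^{n-i},\qquad
 p_j=A^2M^{2t_j}+2n(n-j)K^2A^2 .
\]
Then $0<p_j\le2n^2K^2A^2\le A$. For $x>0$ define
\[
 \Psi(x)=\max\Bigl(\ip wx-\sum_j(1-p_j)c_je^{w_j}\Bigr),
\]
where the maximum is over the finitely many charts and over all $w$ with
$\ip{h^j}w=0$ for $j\in I$. The maximum is attained, and $\Psi$ is convex,
hence continuous. Fix $x$, a maximising chart and a maximising $w$. Write
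$y=\log(x/c)$, $\omega_j=c_je^{w_j}$, $z_j=x_j/\omega_j-1$ and
$\theta=AM^{t_n}$. Note that $A\le\theta\le KA/M$.

\emph{Step 1: $\omega_k\le2\omega_j$ for $k>j$.} Otherwise, choose $k>j$ with
$\omega_k$ maximal, so that $\omega_k>2\omega_j$. Move species $k$ to position
$j$, and discard the elements of $I$ from $j$ on. The same $w$ is admissible.
The second terms of the $p_i$ raise the value by at least
$2nK^2A^2(\omega_k-\omega_j)>nK^2A^2\omega_k$. The first terms lower it by at
most $nK^2A^2\omega_k$. This contradicts maximality.

Now consider another chart with the same ordering and with coefficients $p_k'$.
Suppose it admits the vector obtained by adding $s$ to $w_i$, where $|s|\le1$.
Since $e^s-1\le s+s^2$ and $p_i'\le\theta$, maximality gives
\begin{equation}\label{eq:cmp}
 \omega_i\bigl(sz_i-s^2-\theta|s|\bigr)+\sum_k(p_k'-p_k)\omega_k\le0 .
\end{equation}

\emph{Step 2: $|y-w|\le8n\theta\le KA$.} Fix $i$ and discard the elements of
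$I$ from $i$ on. Then $p_k'=p_k$ for $k<i$, and $p'_k-p_k\ge-\theta^2$ for
$k\ge i$. By Step~1, the sum in \eqref{eq:cmp} is at least
$-2n\theta^2\omega_i$. Taking $s=\pm\theta$ gives $|z_i|\le4n\theta\le\frac12$.
Since $y_i-w_i=\log(1+z_i)$, the claim follows.

\emph{Step 3: if $\ip{\Gamma_r}w\ne0$, then $|\ip{\Gamma_r}w|>20dn\theta$.}
Start with $h=\Gamma_r$. As long as the last nonzero position $j$ of $h$
belongs to $I$, replace $h$ by $h^j_jh-h_jh^j$. This lowers the last position
and multiplies $\ip hw$ by $h^j_j$. It also preserves the bound $|h|\le H_j$ in
terms of the current last position $j$. We end with a nonzero vector $h$ whose
last position $j$ is not in $I$, and
\[
 |\ip hw|\le H_1\cdots H_n\,|\ip{\Gamma_r}w|\le M^{1/4}|\ip{\Gamma_r}w| .
\]
Discard the elements of $I$ after $j$, and add $j$ with $h^j=h$. The new chart
admits the shift of $w_j$ by $s=-\ip hw/h_j$. For $k\ge j$ it has
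$t_k'\ge t_n+1$. Hence all $p_k'\ge p_k$, and $p_j'-p_j\ge(M^2-1)\theta^2$. If
$|s|\le M\theta/2$, then the left side of \eqref{eq:cmp}, with $i=j$, is at
least
\[
 \omega_j\theta^2\bigl(M^2-1-M^2/4-5nM/2\bigr)>0 .
\]
So $|s|>M\theta/2$, and $|\ip{\Gamma_r}w|>M^{3/4}\theta/2\ge20dn\theta$.

Since $|\Gamma_r|_1\le2d$, Steps 2 and 3 give (i) for every $x$ and every
maximising $w$. Finally, let $x$ maximise $\Psi$ on $Y$. The affine function
that realises $\Psi(x)$ lies below $\Psi$, so it too is maximal on $Y$ at $x$.
If $w\perp S$, this function is constant on $Y$ and equal to $\max_Y\Psi$. It
then realises $\Psi$ at every point of $Y$, and Step~2 gives (ii).
\end{proof}

\begin{proposition}\label{prop:point}
Let the drive be at most $A_0$, and let $Y$ be as in Lemma~\ref{lem:round}.
Suppose that $\ip w{f(x)}\ge0$ whenever $x\in Y$ maximises a linear function
$\ip w\cdot$ on $Y$. Then $Y$ is a single point, and there
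$|\log(J_r^+/J_r^-)|\le3dKA_0$ for all $r$.
\end{proposition}

\begin{proof}
Put $\rho=KA_0$. By the definition of the drive and the mean value theorem,
there is $c>0$ such that
\[
 J_r(x)=g_r\bigl(\eta_r-\ip{\Gamma_r}{\log(x/c)}\bigr),\qquad g_r>0,\quad|\eta_r|\le A_0,
\]
where the bracket is $\log(J_r^+/J_r^-)$. Apply Lemma~\ref{lem:round} with
$A=A_0$. If $w\not\perp S$, then (i) gives $\ip w{f(x)}<0$, contrary to the
hypothesis. So (ii) applies. It yields $|\log(J_r^+/J_r^-)|\le3d\rho$ on $Y$,
and
\[
 \zeta:=\max_{x,x'\in Y}|\log(x/x')|\le2\rho .
\]

Suppose $\zeta>0$. For $x,x'\in Y$ put $z=\log(x/x')$. With $J_r^\pm$ evaluated
at $x'$,
\[
 J_r(x)-J_r(x')=J_r^-\bigl(e^{\ip{a_r}z}-e^{\ip{b_r}z}\bigr)+(J_r^+-J_r^-)\bigl(e^{\ip{a_r}z}-1\bigr)
 =g_r'\bigl(\eta_r'-\ip{\Gamma_r}z\bigr),
\]
with $g_r'>0$ and $|\eta_r'|\le12d^2\rho\zeta$. Fix $c'\in Y$ and put
$X=c'+x-x'$. Each $(x_i-x_i')/c'_i$ is $z_i$ times a number in
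$[e^{-2\rho},e^{2\rho}]$. So $X>0$ and $|\log(X/c')-z|\le7\rho\zeta$. Therefore
\[
 J_r(x)-J_r(x')=g_r'\bigl(\eta_r''-\ip{\Gamma_r}{\log(X/c')}\bigr),\qquad
 |\eta_r''|\le A':=26d^2\rho\zeta\le K^{-3}.
\]
Apply Lemma~\ref{lem:round} to $c'$, $A'$ and the set $Y'=c'+Y-Y$. At the point
$X$ it provides, $x$ maximises and $x'$ minimises $\ip w\cdot$ on $Y$. Hence
$\ip w{f(x)-f(x')}\ge0$, and (i) again forces $w\perp S$. Since $c'\in Y'$,
(ii) gives $|\log(X/c')|\le2KA'$ for all $X\in Y'$. Thus
$\zeta\le4KA'=104d^2K^{-2}\zeta<\zeta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
(a) Replace $x_i$ by $D_ix_i$. This preserves the drive and reduces the
stationary equation to $-\Delta x=f(x)$. For $w\perp S$ the function $\ip wx$
is harmonic with Neumann conditions, hence constant. So the range $Y$ of $x$
lies in a translate of $S$. For arbitrary $w$, the function $\ip wx$ cannot be
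strictly subharmonic near a point where it is maximal; on the boundary this is
Hopf's lemma. So $\ip w{f(x)}\ge0$ at such a point, and
Proposition~\ref{prop:point} applies.

(b) Apply Proposition~\ref{prop:point} to a set of two zeros.

(c) Let $x$ be a positive zero, and let $xz\ne0$ be an eigenvector, with
eigenvalue $s$ satisfying $\operatorname{Re}s\ge0$. By conjugation we may
assume $\operatorname{Im}s\ge0$. Allow $\Theta=0$, and put
$\mu_i=(s+\Theta_{ii})x_i$. Then
\begin{equation}\label{eq:eig}
 \mu_iz_i=\sum_rJ_r^-\bigl(\eta_r-\ip{\Gamma_r}z\bigr)\Gamma_{ri},\qquad
 \eta_r=(J_r^+/J_r^--1)\ip{a_r}z .
\end{equation}
Proposition~\ref{prop:point} for $Y=\{x\}$ gives
$|\eta_r|\le\epsilon_0:=6d^2KA_0|z|$.

We round $z$. Start with $w=z$ and $\epsilon=\epsilon_0$, and let $h$ range
over the $\Gamma_r$ and the unit vectors. If $0<|\ip hw|<6d\epsilon$ for some
$h$, move $w$ so that $\ip hw=0$, keeping the equations imposed earlier. By
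Cramer's rule this needs a move of size at most $(2d)^{n-1}6d\epsilon$. Then
multiply $\epsilon$ by $6d(2d)^n$. The chosen vectors $h$ are independent, so
the process stops after at most $n$ steps. At the end
$|z-w|\le\epsilon\le K\epsilon_0\le|z|/(2K)$, and each $\ip hw$ is zero or has
modulus at least $6d\epsilon$.

Pairing \eqref{eq:eig} with $\bar w$ gives
\[
 \sum_i\mu_iz_i\bar w_i+\sum_rJ_r^-\bigl(\ip{\Gamma_r}z-\eta_r\bigr)\ip{\Gamma_r}{\bar w}=0 .
\]
Each term is $\mu_i|w_i|^2$ or $J_r^-|\ip{\Gamma_r}w|^2$, times a factor within
$\frac12$ of $1$. So all nonzero terms have arguments in $[-\pi/6,2\pi/3]$.
This sector has angle less than $\pi$, so all terms vanish. If the $\mu_i$ are
nonzero, then $w=0$, which contradicts $|z-w|<|z|$.

There remains the case $s=0$, $\Theta=0$, where we may take $z$ real with
$xz\in S$. Here $w\perp S$. Choose $i$ with $|z_i|=|z|$. By conformal
decomposition \cite{Ro}, $S$ contains a vector $e$ of minimal support with
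$e_i\ne0$, whose nonzero entries have the signs of those of $z$. It can be
scaled so that its entries are, up to sign, minors of the matrix of the
$\Gamma_r$. They are then integers of modulus at most $(2d)^n$. Hence
$|z|\le\ip ez=\ip e{z-w}\le n(2d)^n|z-w|<|z|$, again a contradiction.
\end{proof}

\begin{remark}[Unequal diffusion is essential]\label{rem:equal}
Suppose that the drive is at most $A_0$ and all $D_i$ are equal. Let $x$ be a
positive periodic solution on $(0,1)$. For $w\perp S$, the function $\ip wx$ is
a periodic solution of the heat equation, hence constant. For any $w$, at a
maximum of $\ip wx$ in space and time we have $\ip w{x_t}=0$ and
$\ip w{x_{\xi\xi}}\le0$. So Proposition~\ref{prop:point} applies to the range
of $x$, and $x$ is constant.
\end{remark}

\section{Discussion}\label{sec:disc}

\paragraph{Oscillations without instability.}
Take $A\le A_0$ in Theorem~\ref{thm:main}. A reversible network has a positive
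steady state in every positive stoichiometric class \cite{Bo}. By
Theorem~\ref{thm:threshold}, this state is unique and linearly stable, and
there are no positive stationary patterns. This remains true for all other
rate constants of drive at most $A_0$. So the oscillation coexists with a
stable thermodynamic branch, and no bifurcation from that branch in this range
of drives can create it. It has to be started with a charged battery. Once
started, it keeps the battery at the potential $NA+O(1)$ for all time, although
the external supply is only $A$.

\paragraph{Canard explosions.}
The parameter $\eps$ in the slow--fast systems of \cite{BH} can be absorbed in
the unit of the slow species, so it does not affect the drive. By
Theorem~\ref{thm:threshold}(c), a reversible network therefore has no singular
Hopf bifurcation below $A_0$, however strongly its time scales are separated.
On the other hand, each hyperbolic attracting cycle of a network in their
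classification can serve as the clock in Theorem~\ref{thm:main}. This holds for
small cycles, canard cycles and relaxation oscillations alike. The bifurcation
that creates these cycles has a minimal thermodynamic cost in affinity, but the
cycles themselves can be sustained by an arbitrarily small one.

\paragraph{Extensions.}
Three questions remain open. First, our ratio of diffusion coefficients is
unbounded as $A\to0$, while equal coefficients give a threshold
(Remark~\ref{rem:equal}). We do not know whether there is a threshold for each
fixed set of unequal coefficients. Second, our network has molecularity four.
We expect that fast intermediates can reduce this to two, as for the canard
points in \cite{BH}, but we have not proved it. Third, the periodic solution
comes from a fixed point theorem. We have shown that its neighbours oscillate
for all time, but not that they converge to it.

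\end{document}
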